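\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2019}
\usepackage{mathtools}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\newcommand{\IGL}{\mathit{IGL}}

\title{A Short Proof for Minimizing the Inverse Geodesic Length on Trees}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Mathematics of computing~Trees}
\ccsdesc[100]{Mathematics of computing~Graph algorithms}
\keywords{Inverse Geodesic Length, Vertex deletion, Weighted centroid, Subexponential algorithms, Fixed-Parameter Tractability}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
The \textsc{MinIGL} problem asks whether deleting $k$ vertices from an $n$-vertex graph can bring the sum of its inverse distances down to a given target. Gaspers and Lau proved that, on trees, the problem is Fixed-Parameter Tractable (FPT) for parameter $n/k$ and can be solved in $2^{O((n\log n)^{5/6})}$ time and $O(n^3)$ space. The main step of their proof shows that an optimal deletion leaves components with $O((n/k)^5)$ vertices.

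We replace that step by one inequality about weighted centroids, applied twice. The shorter argument bounds the components by $20(n/k)^2$, which is optimal up to the constant. It yields both algorithmic results, and improves the second to $2^{O((n\log n)^{2/3})}$ time and $O(n^2)$ space.
\end{abstract}

\section{Introduction}

The \emph{Inverse Geodesic Length (IGL)} of a graph $G=(V,E)$, also called its Harary index, is
\[
  \IGL(G)=\sum_{\{u,v\}\in\binom{V}{2}}\frac{1}{d_G(u,v)}.
\]
It is large when many pairs of vertices are close, so the damage done to a network by losing vertices can be measured by the fall in its IGL. An instance of \textsc{MinIGL} consists of a graph $G$, a budget $k$ and a target $\tau$. The task is to decide whether $\IGL(G-S)\le\tau$ for some set $S$ of $k$ vertices. Putting another real-valued graph invariant $H$ in place of IGL defines \textsc{MinH}.

Veremyev et al.~\cite{VPP} approached distance-based deletion problems of this kind by integer programming, and Aringhieri et al.~\cite{AGHS} studied several of them on special graph classes. Aziz et al.\ showed that \textsc{MinIGL} is NP-hard on bipartite and on split graphs~\cite{AGN}, and $W[1]$-hard for parameter treewidth~\cite{AGLN}. Both papers ask about trees. If every connected pair is counted with weight one, whatever its distance, trees can be handled in polynomial time~\cite{DGL}. For IGL itself, the best results we know on trees are due to Gaspers and Lau~\cite{GL}: an FPT algorithm for parameter $n/k$, and an algorithm using $2^{O((n\log n)^{5/6})}$ time and $O(n^3)$ space on a real RAM.

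In Section~\ref{sec:main} we give a short, self-contained proof of both results, in the following stronger forms.

\begin{theorem}\label{thm:fpt}
On trees, \textsc{MinIGL} can be solved in $2^{O((n/k)^2)}n^{O(1)}$ time. In particular, it is FPT for parameter $n/k$.
\end{theorem}

\begin{theorem}\label{thm:subexp}
On trees, \textsc{MinIGL} can be solved in $2^{O((n\log n)^{2/3})}$ time and $O(n^2)$ space on a real RAM.
\end{theorem}

We keep the plan of~\cite{GL}: use exhaustive search when $k$ is small, and Dynamic Programming (DP) over solutions with small components when $k$ is large. The difficulty is to prove that optimal solutions have small components. Gaspers and Lau first establish an averaging identity for the effect of a single deletion, and count the paths through a centroid. They then show, by contradiction and with a tuned distance threshold, that a best single deletion leaves $\Omega(n^{1/4})$ vertices outside each resulting component. Finally, they apply this to a vertex $s$ of the solution chosen by the pigeonhole principle. This bounds first the component above $s$, and then the largest component.

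We take from their proof the choice of $s$ and the idea of comparing it with a centroid. The new ingredient is to weight the vertices so that the product of two weights is at most the inverse of their distance. Squaring the total weight then bounds it in terms of the best single deletion (Lemma~\ref{lem:weights}). Constant weights control the size of every component, and the weights $1/d(s,\cdot)$ control the gain from deleting $s$. A quadratic inequality finishes the proof (Theorem~\ref{thm:balance}). The averaging identity, the distance threshold and the $n^{1/4}$ theorem are no longer needed.

The better bound also permits a simpler algorithm. A single recurrence that tries every possible root component (Lemma~\ref{lem:dp}) already gives $2^{O(n^{2/3}\log n)}$ time and $O(n^2)$ space. This proves the subexponential theorem of~\cite{GL} without their matching of ordered trees. To obtain Theorem~\ref{thm:fpt}, and the logarithmic factor stated in Theorem~\ref{thm:subexp}, we group root components by shape as they do. Each shape is then handled by a preorder scan of the kind used for tree knapsack problems~\cite{CS,JN}.

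Gaspers and Lau also study the computation of the IGL and of distance distributions; see Cabello~\cite{Cabello} for later work on computing the IGL. That topic is independent of the minimization problem, and we do not treat it here.

\section{Preliminaries}

Graphs are unweighted, and $d_G(u,v)$ is the length of a shortest path between $u$ and $v$ in $G$. Pairs in different components contribute $0$ to the IGL. We write $\abs{G}$ for the number of vertices of $G$. The input tree is $T$, with $\abs{T}=n$, and we assume $1\le k\le n$, since for $k=0$ there is nothing to choose. When $T$ is rooted, $T_u$ is the subtree formed by $u$ and its descendants. Given vertex weights $w$, we write $w(C)$ for the total weight of a subgraph $C$.

We need the classical weighted version of Jordan's centroid lemma.

\begin{lemma}[Jordan~\cite{Jordan}, Goldman~\cite{Goldman}]\label{lem:centroid}
A tree $C$ with non-negative vertex weights $w$ has a vertex $c$ such that every component of $C-c$ has weight at most $w(C)/2$.
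\end{lemma}

\begin{proof}
Root $C$, and take a deepest vertex whose subtree has weight at least $w(C)/2$.
\end{proof}

\subsection{Model of computation}

As in~\cite{GL}, we use a real RAM, where a number occupies one word and an arithmetic operation or comparison takes one step. Little depends on this choice. After scaling by $n!$, every IGL value we compute is an integer with $O(n\log n)$ bits, so counting bits changes time and space by polynomial factors only.

\section{MinIGL on Trees}\label{sec:main}

The algorithms work in the general setting of~\cite{GL}, whose terminology we adopt. A vertex set $S$ is \emph{$L$-trimming} in a tree $T$ if every component of $T-S$ has at most $L$ vertices.

\begin{definition}[Additivity]
A graph invariant $H$ is \emph{additive} if its value on a graph is the sum of its values on the components. In particular, its value on the empty graph is $0$.
\end{definition}

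\begin{definition}[Balanced on trees]
A graph invariant $H$ is \emph{balanced on trees with exponent $t>0$} if there is a constant $c_H\ge1$ such that, for all $T$ and $k$, some $k$-vertex set minimizing $H(T-S)$ is $c_H(n/k)^t$-trimming.
\end{definition}

Fix an additive $H$ that can be evaluated on trees in polynomial time and $O(n^\beta)$ space. For an integer $1\le L\le n$, let $\mathrm{opt}_L$ be the least value of $H(T-S)$ over all $L$-trimming sets $S$ of $k$ vertices. Throughout, a minimum over no choices is $\infty$.

\begin{lemma}\label{lem:dp}
The value $\mathrm{opt}_L$ can be computed in $n^{O(L)}$ time and $O(nk+n^\beta)$ space.
\end{lemma}

\begin{proof}
Root $T$. For $0\le b\le k$, let $f(u,b)$ be the least value of $H(T_u-S)$ over all $L$-trimming sets $S$ of $b$ vertices in $T_u$. We want $f(\mathrm{root},k)$.

A \emph{piece} at $u$ is a subtree $C$ of $T_u$ with at most $L$ vertices that either contains $u$ or is empty. Its \emph{boundary} $\partial C$ is the set of vertices outside $C$ whose parent is in $C$, except that $\partial\emptyset=\{u\}$. Removing $C$ and $\partial C$ from $T_u$ leaves the trees $T_{v_1},\dots,T_{v_q}$, where $v_1,\dots,v_q$ are the children of the vertices of $\partial C$.

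To choose an $L$-trimming set in $T_u$ is to choose a piece $C$ as the component of $u$ (empty if $u$ is deleted), to delete $\partial C$, and to choose an $L$-trimming set in each $T_{v_i}$. By additivity,
\begin{equation}\label{eq:dp}
  f(u,b)=\min_{C}\Biggl(H(C)+
  \min_{\substack{b_1,\dots,b_q\ge0\\ b_1+\dots+b_q=b-\abs{\partial C}}}\ \sum_{i=1}^q f(v_i,b_i)\Biggr).
\end{equation}
The inner minimum takes $O(nk^2)$ time by the usual knapsack method: add the trees $T_{v_i}$ one at a time, keeping the best sum for each total budget. We fill in $f$ from the leaves upwards. At each vertex we go through the at most $(n+1)^L$ vertex sets of size at most $L$, reusing the working space.
\end{proof}

For fixed-parameter tractability, we evaluate the same recurrence faster.

\begin{lemma}\label{lem:scan}
The time in Lemma~\ref{lem:dp} can be reduced to $4^Ln^{O(1)}$, with the same space.
\end{lemma}

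\begin{proof}
Let $g(u,b)$ be the term $C=\emptyset$ of~\eqref{eq:dp}, which we compute as before and store. For $C\ne\emptyset$, the inner minimum in~\eqref{eq:dp} is the least value of $\sum_{v\in\partial C}g(v,b_v)$ subject to $\sum_v b_v=b$.

Number the vertices of $T_u$ as $1,\dots,N$ in preorder. The \emph{shape} of a non-empty piece is the sequence $\delta_1,\dots,\delta_\ell$ of the depths of its vertices in $T_u$, in this order. It determines the piece up to isomorphism, and hence $H(C)$, because the parent of a vertex is the last earlier one of smaller depth. A shape is encoded by the $2(\ell-1)$ down and up moves of a depth-first traversal. So there are fewer than $4^L$ possible shapes, and we can list them one at a time.

Fix a shape, and scan $T_u$ in preorder. At $v$, either keep $v$ and move to $v+1$, or delete $v$ and jump over its subtree to $v+\abs{T_v}$. A vertex is visited exactly when all its proper ancestors were kept. Hence the scans whose kept vertices have depths $\delta_1,\dots,\delta_\ell$ correspond to the pieces $C$ of this shape, and the vertices they delete form $\partial C$. Let $A_j(v,b)$ be the least cost of completing such a scan from $v$, with $j$ vertices kept so far and budget $b$ left to spend. Then
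\[
  A_j(v,b)=\min\begin{cases}
    A_{j+1}(v+1,b) & \text{if $j<\ell$ and $v$ has depth $\delta_{j+1}$},\\
    g(v,a)+A_j(v+\abs{T_v},b-a) & \text{for $0\le a\le b$},
  \end{cases}
\]
where $A_j(N+1,b)$ is $0$ if $(j,b)=(\ell,0)$ and $\infty$ otherwise. The best piece of this shape contributes $H(C)+A_0(1,b)$ to~\eqref{eq:dp}. Computing $A_\ell,\dots,A_0$ in turn, each by decreasing $v$, takes $O(Lnk^2)$ time, and only two of these arrays are needed at once.
\end{proof}

This recovers the general results of~\cite{GL} on \textsc{MinH}.

\begin{corollary}\label{cor:general}
If $H$ is also balanced on trees with exponent $t$, then \textsc{MinH} on trees can be solved in $2^{O((n/k)^t)}n^{O(1)}$ time, and also in $2^{O((n\log n)^{t/(t+1)})}$ time. Both algorithms use $O(n^2+n^\beta)$ space.
\end{corollary}

\begin{proof}
For the first bound, apply Lemma~\ref{lem:scan} with $L=\min\{n,\lfloor c_H(n/k)^t\rfloor\}$ and compare $\mathrm{opt}_L$ with $\tau$. For the second, try all $k$-vertex sets instead whenever $n^k\le4^L$. The time is then $\min\{n^k,4^L\}\,n^{O(1)}$, and
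\[
  \min\{k\log_2 n,\,2L\}\le(k\log_2 n)^{t/(t+1)}(2L)^{1/(t+1)}=O\bigl((n\log n)^{t/(t+1)}\bigr).\qedhere
\]
\end{proof}

IGL is additive, and a search from each vertex evaluates it on a tree in $O(n^2)$ time and $O(n)$ space. It remains to prove that it is balanced with exponent $2$.

\begin{definition}[Utility~\cite{GL}]
The \emph{utility} of a vertex $c$ in a forest $F$ is $\mathcal U_F(c)=\IGL(F)-\IGL(F-c)$.
\end{definition}

Paths in a forest are unique. Therefore $\mathcal U_F(c)$ is the sum of $1/d_F(u,v)$ over the unordered pairs of distinct vertices whose path contains $c$, possibly as an end.

\begin{lemma}\label{lem:weights}
Let $F$ be a forest in which every vertex has utility at most $U$. Let $C$ be a subtree of $F$, and let $w\colon V(C)\to[0,1]$ satisfy $w(u)w(v)\le1/d_F(u,v)$ for all distinct $u,v\in V(C)$. Then $w(C)^2\le4U+2$.
\end{lemma}

\begin{proof}
Take $c$ from Lemma~\ref{lem:centroid}, let $C_1,C_2,\dots$ be the components of $C-c$, and expand $w(C)^2$ as the sum of $w(u)w(v)$ over all ordered pairs. The pairs within a single $C_i$ contribute $\sum_i w(C_i)^2\le w(C)^2/2$. The pair $(c,c)$ contributes at most $1$. Every other pair consists of distinct vertices whose path contains $c$, so together these contribute at most $2\,\mathcal U_F(c)\le2U$. Thus $w(C)^2\le w(C)^2/2+1+2U$.
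\end{proof}

\begin{theorem}\label{thm:balance}
If $S$ minimizes $\IGL(T-S)$ among all sets of $k\ge1$ vertices of an $n$-vertex tree $T$, then $S$ is $20(n/k)^2$-trimming.
\end{theorem}

\begin{proof}
Root $T$. For $s\in S$, let $B_s$ be the set of vertices whose path to the root first meets $S$ at $s$; in particular $s\in B_s$. These $k$ sets are disjoint, so we can fix $s$ with $m:=\abs{B_s}\le n/k$.

Let $F=T-(S\setminus\{s\})$ and $U=\mathcal U_F(s)$. No vertex of $F$ has utility above $U$, since otherwise exchanging it for $s$ would improve $S$. Put $x=\sqrt{4U+2}$ and $d=d_F$. We apply Lemma~\ref{lem:weights} twice.

First, let $C$ be any component of $T-S$. It is a subtree of $F$ in which all distances are less than $\abs{C}$. The constant weight $\abs{C}^{-1/2}$ therefore gives
\begin{equation}\label{eq:size}
  \abs{C}\le x^2 .
\end{equation}

Second, let $P$ be what remains of the component of $s$ in $F$ when $B_s$ is removed. If $P$ is not empty, it is a subtree containing the parent $p$ of $s$, and any two of its vertices satisfy
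\[
  d(u,v)\le d(p,u)+d(p,v)\le\bigl(1+d(p,u)\bigr)\bigl(1+d(p,v)\bigr)=d(s,u)\,d(s,v).
\]
The weight $w(v)=1/d(s,v)$ therefore gives
\begin{equation}\label{eq:near}
  \sum_{v\in V(P)}\frac1{d(s,v)}\le x,
\end{equation}
which also holds if $P$ is empty.

A path of $F$ containing $s$ has either both ends in $B_s$, or one end $u$ in $B_s$ and the other end $v$ in $P$. In the latter case $d(u,v)\ge d(s,v)$. So~\eqref{eq:near} yields $U\le\binom m2+mx$, and since $m\ge1$,
\[
  x^2=4U+2\le2m^2+4mx .
\]
Hence $x\le(2+\sqrt6)m$, and~\eqref{eq:size} gives $\abs{C}\le(2+\sqrt6)^2m^2<20(n/k)^2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fpt} and~\ref{thm:subexp}]
By Theorem~\ref{thm:balance}, Corollary~\ref{cor:general} applies to IGL with $t=2$ and $\beta=1$.
\end{proof}

\begin{remark}
The subexponential theorem of~\cite{GL} needs neither Lemma~\ref{lem:scan} nor Corollary~\ref{cor:general}. If $k\le n^{2/3}$, try all $k$-vertex sets. Otherwise Theorem~\ref{thm:balance} lets us use Lemma~\ref{lem:dp} with $L\le20n^{2/3}$. In both cases the space is $O(n^2)$ and the time is $2^{O(n^{2/3}\log n)}$, which is within $2^{O((n\log n)^{5/6})}$.
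\end{remark}

We close with an example, not used above, showing that the exponent in Theorem~\ref{thm:balance} cannot be lowered.

\begin{proposition}\label{prop:tight}
There are instances with $n/k$ arbitrarily large in which the unique optimal set leaves a component with at least $(n/k)^2/25$ vertices.
\end{proposition}

\begin{proof}
Let $q\ge2$ be an integer and $k=4q$. Form $T$ from a path $P$ on $q^2$ vertices and $k$ stars with $k$ leaves each, by joining every centre to one end of $P$. Then $n=q^2+k(k+1)$, so $4q\le n/k\le5q$. Deleting the centres leaves $P$ and isolated vertices. It suffices to show that every other $k$-vertex set $S$ has $\IGL(T-S)>\IGL(P)$.

Suppose $S$ misses $j\ge1$ centres, and so contains exactly $j$ other vertices. Let $F$ be the disjoint union of $P$ and the $j$ stars with missed centres. Each star has IGL $k+k(k-1)/4>4q^2$. In $F$, a leaf of a star has utility at most $k\le2q^2$. A vertex of $P$ lies on at most $i+1\le2i$ paths of each length $1\le i<q^2$, so it too has utility at most $2q^2$. Deleting several vertices of a forest lowers its IGL by at most the sum of their utilities. As $F-S$ is a subgraph of $T-S$,
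\[
  \IGL(T-S)\ge\IGL(F-S)\ge\IGL(P)+4jq^2-2jq^2>\IGL(P).\qedhere
\]
\end{proof}

\section{Conclusion}

One weighted centroid inequality shows that IGL is balanced on trees with exponent $2$. This gives a short proof of the results of Gaspers and Lau on \textsc{MinIGL}, and lowers the exponent $5/6$ in their running time to $2/3$.

By Proposition~\ref{prop:tight}, no smaller exponent can be supplied to Corollary~\ref{cor:general}. This limits the method, but it is not a lower bound for the problem. To our knowledge it is still open whether \textsc{MinIGL} on trees is NP-hard, and whether it can be solved in polynomial time.

\end{document}
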